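# A short proof of the Schur–Horn theorem for operators with three-point spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Jasper's characterization of the diagonals of self-adjoint operators with three-point spectrum, with or without prescribed multiplicities. The main step collapses each summable tail of the proposed diagonal to a single entry, which leaves one finite matrix problem. The argument works for every finite spectrum and over both the real and the complex field. It does not assume Kadison's theorem or any other theorem on diagonals.

## 1. Introduction

Hilbert spaces are separable, real or complex. Index sets are countable, possibly finite, and $\mathbb N=\{1,2,\dots\}$. A sequence $d=(d_i)_{i\in I}$ is a *diagonal* of an operator $T$ if $d_i=\langle Te_i,e_i\rangle$ for some orthonormal basis $(e_i)_{i\in I}$. We write $m(\mu)=\dim\ker(T-\mu)$ and $x_+=\max(x,0)$.

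Let $0<A<B$ and let $d$ be a sequence in $[0,B]$. Put

$$I_1=\{i:d_i<A\},\quad I_2=I\setminus I_1,\quad J_2=\{i\in I_2:d_i<\tfrac{A+B}2\},\quad J_3=I_2\setminus J_2,$$

$$C=\sum_{I_1}d_i,\qquad D=\sum_{I_2}(B-d_i),$$

$$C_1=\sum_{I_1}(A-d_i),\qquad C_2=\sum_{J_2}(d_i-A),\qquad C_3=\sum_{J_3}(B-d_i).$$

The two main theorems of [9] are the following.

**Theorem 1 (Jasper).** *Let $Z,N,K\in\mathbb N$. The sequence $d$ is a diagonal of a self-adjoint operator with spectrum $\{0,A,B\}$ and the listed multiplicities if and only if the listed condition holds.*

| | $m(0),m(A),m(B)$ | Condition |
|---|---|---|
| (a) | $Z,N,K$ | $\lvert I\rvert=Z+N+K$, $\ \sum d_i=NA+KB$, $\ C\ge(N+K-\lvert I_2\rvert)A$ |
| (b) | $\infty,N,K$ | $\lvert I_1\rvert=\infty$, $\ \sum d_i=NA+KB$, $\ C\ge(N+K-\lvert I_2\rvert)A$ |
| (c) | $\infty,\infty,\infty$ | $C+D=\infty$ |
| (d) | $\infty,N,\infty$ | Either $C+D=\infty$; or $C+D<\infty$, $\lvert I_1\rvert=\lvert I_2\rvert=\infty$, and some $k\in\mathbb Z$ satisfies $C-D=NA+kB$ and $C\ge(N+k)A$ |
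| (e) | $Z,\infty,\infty$ | $C_1\le AZ$, together with: either $C_2+C_3=\infty$; or $C_2+C_3<\infty$, $\lvert I_1\cup J_2\rvert=\lvert J_3\rvert=\infty$, and $C_1-C_2+C_3=(Z-k)A+kB$ for some $k\in\mathbb Z$ |
| (f) | $Z,\infty,K$ | $\lvert I\rvert=\infty$, $\ C_1\le AZ$, $\ \sum(d_i-A)=K(B-A)-ZA$ |

The two unlisted multiplicity patterns follow on replacing $T$ by $B-T$.

**Theorem 2 (Jasper).** *Suppose $\sum d_i=\sum(B-d_i)=\infty$. Then $d$ is a diagonal of a self-adjoint operator with spectrum $\{0,A,B\}$ if and only if either $C+D=\infty$, or $C+D<\infty$ and there are $N\in\mathbb N$, $k\in\mathbb Z$ with $C-D=NA+kB$ and $C\ge(N+k)A$.*

### Previous proofs

Jasper's proof uses the finite Schur–Horn theorem [8], its finite-rank extension by Arveson and Kadison [1], and Kadison's theorem on projections [10]. It also uses results of [2], notably a lemma for moving diagonal entries. It treats the table in four parts, and the constructions for rows (d) and (e) split into four and three further cases.

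Bownik and Jasper [4] extended the result to every finite spectrum. They use the same tools, together with a decoupling lemma and an equivalence between two notions of majorization. Their shorter paper [5] does not prescribe multiplicities, and it imports its existence results from [4] and [9].

Müller and Tomilov [11] showed that a sequence in the interior of the essential numerical range is a diagonal if its distances to the boundary are not summable. Bownik and Jasper [6] use this in their much longer analysis of general non-compact self-adjoint operators.

### What is new

The contribution is the proof. We establish one criterion, Theorem 3, and obtain Theorems 1 and 2 from it by substitution.

The new step is the construction in §4.2. It replaces all the separate constructions for the summable cases, including those for projections and finite-rank operators, by one application of Horn's theorem to a finite list. No infinite sequence is sorted, and no moving or decoupling lemma is needed. The same construction handles the exterior entries in the non-summable case. For the other entries in that case we follow Müller and Tomilov.

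The three auxiliary lemmas in §3 are essentially known. We prove them in full, so nothing beyond the spectral theorem and Jensen's inequality is assumed.

## 2. The criterion

Let $T$ be self-adjoint with finite spectrum $\Lambda$. It is determined up to unitary equivalence by the multiplicities $m(\mu)$, $\mu\in\Lambda$. Fix $\gamma>0$ such that distinct points of $\Lambda$ are at least $\gamma$ apart. We use the conventions $\infty+k=\infty$ and $\infty\cdot0=0$.

The *test functions* are
$$\pm1,\qquad \pm x,\qquad (t-x)_+\quad(t\in\Lambda).$$
They are convex and $1$-Lipschitz, and they are affine on every interval whose interior misses $\Lambda$.

A *rounding* of a real sequence $d$ is a sequence $(\rho_i)_{i\in I}$ in $\Lambda$ with $\sum|d_i-\rho_i|<\infty$. Given a rounding, let $n_\mu=|\{i:\rho_i=\mu\}|$.

If the space is infinite-dimensional, let $\alpha\le\beta$ be the least and greatest eigenvalues of infinite multiplicity, and put
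$$\Delta=\sum_{\alpha\le d_i\le\beta}\min(d_i-\alpha,\ \beta-d_i).$$
Note that $\Delta=0$ if $\alpha=\beta$.

**Theorem 3.** *A real sequence $d$ is a diagonal of $T$ if and only if at least one of the following holds.*

**(Sum)** *There are a rounding $\rho$ and integers $k_\mu$ such that*
$$m(\mu)=n_\mu+k_\mu\quad\text{for all }\mu\in\Lambda,\tag{1}$$
$$\sum_i\big(f(d_i)-f(\rho_i)\big)\le\sum_\mu k_\mu f(\mu)\quad\text{for all test functions }f.\tag{2}$$

**(Div)** *The space is infinite-dimensional, $\Delta=\infty$, and*
$$\sum_i f(d_i)\le\sum_\mu m(\mu)f(\mu)\tag{3}$$
*for $f(x)=(t-x)_+$ with $t\in\Lambda$, $t\le\alpha$, and for $f(x)=(x-t)_+$ with $t\in\Lambda$, $t\ge\beta$.*

**Remark.** If (Sum) holds for one rounding, it holds for every rounding. Indeed, two roundings differ in only finitely many places. When one $\rho_i$ is changed from $\mu$ to $\nu$, increase $k_\mu$ by $1$ and decrease $k_\nu$ by $1$. This preserves (1) and adds $f(\mu)-f(\nu)$ to both sides of (2).

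## 3. Three lemmas

The first lemma is Horn's theorem [8], with majorization written in the Hardy–Littlewood–Pólya form. The induction by rotations is that of Chan and Li [7].

**Lemma 4.** *Let $x_1,\dots,x_r$ and $\lambda_1,\dots,\lambda_r$ be real lists with equal sums. Suppose that*
$$g(t)=\sum_j(t-\lambda_j)_+-\sum_j(t-x_j)_+$$
*is nonnegative at each $\lambda_j$. Then $x$ is a diagonal of $\operatorname{diag}(\lambda_1,\dots,\lambda_r)$.*

*Proof.* The function $g$ vanishes for large $|t|$ and is concave on every interval with no $\lambda_j$ in its interior. Hence $g\ge0$ everywhere. At $t=\min\lambda_j$ it equals $-\sum(t-x_j)_+$, and at $t=\max\lambda_j$ it equals $-\sum(x_j-t)_+$. So $\min\lambda_j\le x_1\le\max\lambda_j$.

We induct on $r$, the case $r=1$ being trivial. Choose adjacent terms $a,b$ of the sorted list $\lambda$ with $a\le x_1\le b$. Rotate the two corresponding basis vectors to orthonormal vectors $e,e'$ with diagonal entries $x_1$ and $c=a+b-x_1$. The compression to $e^\perp$ is diagonal, and its eigenvalue list is $\lambda$ with $a,b$ replaced by $c$.

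Let $h$ be the analogue of $g$ for this list and $x_2,\dots,x_r$. Outside $(a,b)$ we have $h=g\ge0$. Inside $(a,b)$ the slope of $h$ is an integer, and it can increase only at $c$, by at most $1$. It therefore cannot pass from negative to positive, so $h\ge\min(h(a),h(b))\ge0$ there. Apply the induction hypothesis to the compression. ∎

The second lemma is Kadison's integrality condition [10]. As in his proof, we show that the sum is arbitrarily close to an integer.

**Lemma 5.** *Let $(p_i)$ be a diagonal of an orthogonal projection $P$. If $\varepsilon_i\in\{0,1\}$ and $\sum|p_i-\varepsilon_i|<\infty$, then $\sum(p_i-\varepsilon_i)\in\mathbb Z$.*

*Proof.* For finite $F\subset I$, let $P_F=(P_{ij})_{i,j\in F}$. Since $\sum_j|P_{ij}|^2=p_i$,
$$\operatorname{tr}(P_F-P_F^2)=\sum_{j\notin F}\sum_{i\in F}|P_{ij}|^2\le\sum_{j\notin F}(p_j-p_j^2)\le\sum_{j\notin F}|p_j-\varepsilon_j|.$$
Each eigenvalue $s$ of $P_F$ lies in $[0,1]$, so it is within $2(s-s^2)$ of an integer. Hence $\operatorname{tr}P_F$, and with it $\sum_{i\in F}(p_i-\varepsilon_i)$, is within $2\sum_{j\notin F}|p_j-\varepsilon_j|$ of an integer. Let $F$ increase to $I$. ∎

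The third lemma is a variant of the theorem of Müller and Tomilov [11], proved by their method. The method is especially simple when eigenvectors are available.

**Lemma 6.** *Let $R$ be a bounded self-adjoint operator having eigenvalues $\alpha<\beta$ of infinite multiplicity. Let $d_1,d_2,\ldots\in[\alpha,\beta]$ and $\delta_n=\min(d_n-\alpha,\beta-d_n)$. If $\sum\delta_n=\infty$, then $d$ is a diagonal of $R$.*

*Proof.* Fix an orthonormal basis $Y$. Choose $y_n\in Y$ so that $\sum_{n:\,y_n=y}\delta_n=\infty$ for every $y\in Y$. To do so, cut $\mathbb N$ into finite intervals on which $\sum\delta_n\ge1$, and assign infinitely many of them to each $y$.

Suppose orthonormal vectors $e_1,\dots,e_{n-1}$ have been chosen, with span $V_{n-1}$. Take a unit vector $v\perp V_{n-1}$ such that $y_n$ lies in the span of $V_{n-1}$ and $v$. Put $\tau=\langle Rv,v\rangle$. Let $\mu=\alpha$ if $\tau\ge d_n$, and $\mu=\beta$ otherwise. Then $d_n=s_n\tau+(1-s_n)\mu$ for some $s_n\in[0,1]$, and
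$$\delta_n\le|d_n-\mu|=s_n|\tau-\mu|\le2\|R\|s_n.$$
Take a unit $\mu$-eigenvector $w$ orthogonal to $V_{n-1}$ and $v$, and set
$$e_n=\sqrt{s_n}\,v+\sqrt{1-s_n}\,w.$$
Then $\langle Re_n,e_n\rangle=d_n$ and $\operatorname{dist}(y_n,V_n)^2=(1-s_n)\operatorname{dist}(y_n,V_{n-1})^2$. So for every $y\in Y$,
$$\operatorname{dist}(y,V_n)^2\le\prod_{j\le n,\ y_j=y}(1-s_j)\longrightarrow0.$$
Thus $(e_n)$ is an orthonormal basis. ∎

## 4. Proof of Theorem 3

### 4.1. Necessity

Let $d_i=\langle Te_i,e_i\rangle$. As in [4, 9], consider the diagonals $p_i(\mu)=\langle P_\mu e_i,e_i\rangle$ of the spectral projections $P_\mu$ of $T$. Each $p_i$ is a probability distribution on $\Lambda$ with mean $d_i$, and $\sum_ip_i(\mu)=m(\mu)$. For convex $f$, Jensen's inequality gives
$$f(d_i)\le\sum_\mu p_i(\mu)f(\mu).\tag{4}$$

Assume that (Div) fails. We first find a rounding with
$$\sum_i\big(1-p_i(\rho_i)\big)<\infty.\tag{5}$$
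If $I$ is finite, any rounding will do. If $I$ is infinite, summing (4) gives (3), so $\Delta<\infty$. Let $\rho_i$ be a point of $\{\alpha,\beta\}$ nearest to $d_i$. By (3), both $\sum(\alpha-d_i)_+$ and $\sum(d_i-\beta)_+$ are finite, so $\rho$ is a rounding. Moreover,
$$\gamma\big(1-p_i(\alpha)\big)\le\sum_\mu|\mu-\alpha|\,p_i(\mu)=(d_i-\alpha)+2\sum_{\mu<\alpha}(\alpha-\mu)p_i(\mu).$$
The right side is summable over $\{i:\rho_i=\alpha\}$, because $m(\mu)<\infty$ for $\mu<\alpha$. The symmetric estimate at $\beta$ completes the proof of (5).

For each $\mu$ we have $|p_i(\mu)-\mathbf 1_{\rho_i=\mu}|\le1-p_i(\rho_i)$. By (5) and Lemma 5,
$$k_\mu=\sum_i\big(p_i(\mu)-\mathbf 1_{\rho_i=\mu}\big)$$
converges absolutely to an integer. These integers satisfy (1). Subtracting $f(\rho_i)$ from both sides of (4) and summing over $i$ gives (2). So (Sum) holds.

### 4.2. Sufficiency of (Sum)

**Collapse the tails.** Choose a finite set $F\subset I$ so large that $\sum_{i\notin F}|d_i-\rho_i|<\gamma$ and, for each $\mu$, at least $-k_\mu$ indices $i\in F$ have $\rho_i=\mu$. The second requirement can be met by (1).

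Partition $I$ into finitely many *blocks*: the singletons of $F$, and the nonempty sets among
$$\{i\notin F:\rho_i=\mu,\ d_i\ge\mu\},\qquad\{i\notin F:\rho_i=\mu,\ d_i<\mu\}\qquad(\mu\in\Lambda).$$
On a block $G$, the rounding has a constant value $\rho_G$, and the differences $d_i-\rho_G$ have one sign. Put
$$x_G=\rho_G+\sum_{i\in G}(d_i-\rho_G).$$
For every test function $f$,
$$f(x_G)-f(\rho_G)=\sum_{i\in G}\big(f(d_i)-f(\rho_G)\big).$$
For singletons this is trivial. For any other block, all the points involved lie in one of the intervals $[\rho_G-\gamma,\rho_G]$ or $[\rho_G,\rho_G+\gamma]$, where $f$ is affine.

**Solve the finite problem.** Let $b_\mu$ be the number of blocks with $\rho_G=\mu$. Then $b_\mu+k_\mu\ge0$, and (2) becomes
$$\sum_G f(x_G)\le\sum_\mu(b_\mu+k_\mu)f(\mu).$$
Compare $(x_G)$ with the list containing each $\mu$ exactly $b_\mu+k_\mu$ times. The tests $\pm1$ and $\pm x$ show that the two lists have the same length and the same sum. The other tests give the remaining hypothesis of Lemma 4. So there is a self-adjoint matrix $M$, indexed by the blocks, with diagonal $(x_G)$ and with this eigenvalue list.

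**Expand.** Since the differences on a block $G$ have one sign, there are weights $w_i\ge0$ with
$$\sum_{i\in G}w_i=1,\qquad d_i-\rho_G=w_i(x_G-\rho_G)\quad(i\in G).$$
(If $x_G=\rho_G$, any weights with sum $1$ will do.) Let $(e_i)$ be the standard basis of $\ell^2(I)$. As in the usual rank-one construction (see [3]), put $v_G=\sum_{i\in G}\sqrt{w_i}\,e_i$. These vectors are orthonormal.

Let $E$ act on their span by the matrix $M$, and on each space $\ell^2(G)\cap v_G^\perp$ as the scalar $\rho_G$. For $i\in G$,
$$\langle Ee_i,e_i\rangle=w_ix_G+(1-w_i)\rho_G=d_i.$$
The spectrum of $E$ lies in $\Lambda$, and $\mu$ has multiplicity
$$b_\mu+k_\mu+\sum_{G:\,\rho_G=\mu}(|G|-1)=n_\mu+k_\mu=m(\mu).$$
Hence $E$ is unitarily equivalent to $T$, and $d$ is a diagonal of $T$.

### 4.3. Sufficiency of (Div)

Here $\alpha<\beta$. Split the eigenspaces of $\alpha$ and $\beta$ each into two infinite-dimensional parts. This gives $T=T_-\oplus T_0\oplus T_+$, with spectra in $(-\infty,\alpha]$, $[\alpha,\beta]$ and $[\beta,\infty)$. The eigenvalue $\alpha$ has infinite multiplicity in $T_-$ and $T_0$, and $\beta$ has infinite multiplicity in $T_0$ and $T_+$.

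By (3), the number
$$\eta=\sum_{\mu<\alpha}m(\mu)(\alpha-\mu)-\sum_{d_i<\alpha}(\alpha-d_i)$$
is finite and nonnegative. Extend $(d_i)_{d_i<\alpha}$ by infinitely many extra terms in $[\alpha-\gamma,\alpha]$ whose distances from $\alpha$ sum to $\eta$. The extended sequence satisfies (Sum) for $T_-$, with
$$\rho\equiv\alpha,\qquad k_\mu=m(\mu)\ \ (\mu<\alpha),\qquad k_\alpha=-\sum_{\mu<\alpha}m(\mu).$$
Indeed, (1) is clear. By the choice of $k_\alpha$ and $\eta$, (2) is an equality for $\pm1$, $\pm x$ and $(\alpha-x)_+$. The test functions $(t-x)_+$ with $t<\alpha$ vanish on $[\alpha-\gamma,\alpha]$, so for them (2) is (3).

By §4.2, the extended sequence is a diagonal of $T_-$. Keep only the basis vectors belonging to the original terms $d_i<\alpha$. Symmetrically, obtain orthonormal vectors for the terms $d_i>\beta$ from $T_+$.

Let $L$ be the orthogonal complement of all the vectors kept. It contains the space of $T_0$, so the compression of $T$ to $L$ has $\alpha$ and $\beta$ as eigenvalues of infinite multiplicity. Since $\Delta=\infty$, Lemma 6 gives an orthonormal basis of $L$ realizing the terms $d_i\in[\alpha,\beta]$. Together with the vectors kept, this is the required basis. ∎

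## 5. Proof of Theorems 1 and 2

Take $\Lambda=\{0,A,B\}$ and $d_i\in[0,B]$.

**Condition (Div).** It is impossible in rows (a), (b) and (f). In rows (c) and (d), (3) is automatic, and the terms of $\Delta$ are comparable to those of $C+D$. So (Div) says that $C+D=\infty$. In row (e) we have $\Delta=C_2+C_3$, so (Div) says that $C_2+C_3=\infty$ and $C_1\le AZ$.

**Condition (Sum).** The test functions with $t=0$ and $t=B$ are affine on $[0,B]$. Hence (2) amounts to
$$\begin{gathered}k_0+k_A+k_B=0,\qquad\sum(d_i-\rho_i)=k_AA+k_BB,\\ \sum\big((A-d_i)_+-(A-\rho_i)_+\big)\le k_0A.\end{gathered}\tag{6}$$
By (1), a rounding satisfying (Sum) takes each eigenvalue of finite multiplicity only finitely often. Since $\sum|d_i-\rho_i|<\infty$, it agrees outside a finite set with the sequence $\rho$ specified below for its row. By the Remark, it suffices to test that sequence.

*Rows (a), (b), (d).* Take $\rho=0$ on $I_1$ and $\rho=B$ on $I_2$. This is a rounding exactly when $C+D<\infty$. We must have $(k_0,k_A,k_B)=(-N-k,N,k)$ for some $k\in\mathbb Z$. Then (1) and (6) read
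$$\begin{gathered}m(0)=|I_1|-N-k,\qquad m(B)=|I_2|+k,\\ C-D=NA+kB,\qquad C\ge(N+k)A.\end{gathered}\tag{7}$$
For $m(0)=m(B)=\infty$, this is the second alternative of row (d).

For $m(B)=K$, it says that $I_2$ is finite, $k=K-|I_2|$, and
$$m(0)=|I|-N-K,\qquad\sum d_i=NA+KB,\qquad C\ge(N+K-|I_2|)A.$$
The middle equation already forces $|I_2|$, $C$ and $D$ to be finite. This gives rows (a) and (b).

*Row (e).* Take $\rho=A$ on $I_1\cup J_2$ and $\rho=B$ on $J_3$. This is a rounding exactly when $C_1+C_2+C_3<\infty$. We must have $(k_0,k_A,k_B)=(Z,k-Z,-k)$ for some $k\in\mathbb Z$. Then (1) and (6) read
$$|I_1\cup J_2|=|J_3|=\infty,\qquad C_1-C_2+C_3=(Z-k)A+kB,\qquad C_1\le AZ.$$

*Row (f).* Take $\rho\equiv A$. Then $(k_0,k_A,k_B)=(Z,-Z-K,K)$, and (1) and (6) read
$$|I|=\infty,\qquad\sum(d_i-A)=K(B-A)-ZA,\qquad C_1\le AZ.$$
The last two conditions force $\sum|d_i-A|<\infty$, so they also ensure that $\rho$ is a rounding.

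Finally, in row (c), (Sum) forces $n_A=\infty$. Then a subsequence of $d$ tends to $A$, so $C+D=\infty$, and (Sum) adds nothing to (Div). This proves Theorem 1. ∎

For Theorem 2, suppose first that $d$ is a diagonal of an operator with spectrum $\{0,A,B\}$ and that $C+D<\infty$. Since $\Delta\le C+D$, condition (Sum) holds. By the Remark, it holds with $\rho=0$ on $I_1$ and $\rho=B$ on $I_2$. Then $n_A=0$, so $N=m(A)=k_A$ lies in $\mathbb N$, and (7) gives the required conditions.

Conversely, if $C+D<\infty$, the hypothesis $\sum d_i=\sum(B-d_i)=\infty$ forces $|I_1|=|I_2|=\infty$. So under either alternative of Theorem 2, row (d) supplies the operator. ∎
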